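\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Short proofs for critical RWRS]
{Short proofs of the limit theorems for critical random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random scenery; local limit theorem; local time; stable process}

\begin{document}

\begin{abstract}
Consider a planar random walk with finite variance, or a one-dimensional walk
attracted to the Cauchy law, in a random scenery attracted to a stable law of
index $\beta\in(0,2]$. Castell, Guillotin-Plantard and P\`ene proved a stable
limit theorem and two local limit theorems for the accumulated scenery. We give
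short, self-contained proofs of all three. The only asymptotic input about the
walk is the expectation of the power sums of its local times. The local theorems
follow from the global one by dominated convergence, the high frequencies being
controlled by exchanging two consecutive steps. In the non-lattice case, the
argument also removes the strong non-lattice condition and is uniform in the
space variable.
\end{abstract}

\maketitle

\section{Introduction}

A random walk in random scenery (RWRS) adds up the random values that a walker
finds along its path. A site gives the same value at every visit, so the sum has
a long memory. Such sums describe, for example, transport in stratified
media~\cite{MdM}. Their limit theory begins with Kesten and Spitzer~\cite{KS} and
Borodin~\cite{Bor1,Bor2}.

Let $(X_k)_{k\ge1}$ be i.i.d.\ with values in $\ZZ^d$, and put $S_0:=0$ and
$S_n:=X_1+\dots+X_n$. The \emph{scenery} $(\xi_y)_{y\in\ZZ^d}$ is an i.i.d.\
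family of real random variables, independent of the walk $S$. The local times and
the RWRS are
\[
N_n(y):=\#\{0\le k<n: S_k=y\},\qquad
Z_n:=\sum_{k=0}^{n-1}\xi_{S_k}=\sum_y N_n(y)\,\xi_y .
\]

Fix $\beta\in(0,2]$. We suppose that the sum of $n$ independent copies of
$\xi_0$, divided by $n^{1/\beta}$, converges to a strictly stable law with
characteristic function $e^{-\psi}$, where
\[
\psi(u):=|u|^\beta\,(A_1+iA_2\operatorname{sgn}u),\qquad A_1>0 .
\]
In terms of $\varphi_\xi(u):=\EE[e^{iu\xi_0}]$, this hypothesis reads
\begin{equation}\label{scenery}
1-\varphi_\xi(u)\sim\psi(u)\qquad(u\to0).
\end{equation}
Let $Y$ be the L\'evy process with $\EE[e^{iuY(t)}]=e^{-t\psi(u)}$.

The walk satisfies one of the following two conditions.
\begin{itemize}
\item[(a)] $d=2$, and $X_1$ has mean zero and a finite, invertible covariance
matrix $\Sigma$. In this case $A:=2\sqrt{\det\Sigma}$.
\item[(b)] $d=1$, and $S_n/n$ converges to the Cauchy law with characteristic
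function $e^{-A|t|}$, where $A>0$.
\end{itemize}
We take $\ZZ^d$ to be the group generated by the support of $X_1$. This
convention is explicit in~\cite{Cerny} and tacit in~\cite{CGP}, where it is
needed for the value of the constants. It costs no generality. Under (a) or (b),
the generated group is $H\ZZ^d$ for some nonsingular integer matrix $H$, and
passing to the steps $H^{-1}X_k$ preserves the law of $Z$ and replaces $A$ by
$A/|\det H|$.

Throughout the paper,
\[
b_n:=n^{1/\beta}(\log n)^{(\beta-1)/\beta},\qquad
c_\gamma:=\frac{\Gamma(\gamma+1)}{(\pi A)^{\gamma-1}}\quad(\gamma\ge0),\qquad
\tilde Y_t:=c_\beta^{1/\beta}\,Y(t).
\]

\medskip
\noindent{\bf Functional limit theorem.}\\
For a walk attracted to a stable law of index $\alpha$, there are three regimes.
\begin{itemize}
\item If $\alpha<d$, the walk is transient and $Z$ has a stable L\'evy limit on
the scale $n^{1/\beta}$ \cite{Bor2}.
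\item If $\alpha>d$, the limit is the self-similar process of \cite{KS,Bor1}.
\item The critical regime $\alpha=d$ is that of (a) and (b). For $\beta=2$ it was
treated by Bolthausen~\cite{Bol} and by Deligiannidis and Utev~\cite{DU}, and for
all $\beta$ by Castell, Guillotin-Plantard and P\`ene~\cite{CGP}.
\end{itemize}
We reprove the three theorems of \cite{CGP}, always referring to the preprint of
March 2011. Here is the first.

\begin{thm}\label{thmFLT}
Under \eqref{scenery} and either {\rm(a)} or {\rm(b)}, the processes
$(Z_{\floor{nt}}/b_n)_{t\ge0}$ converge to $(\tilde Y_t)_{t\ge0}$ in the sense of
finite-dimensional distributions. For $\beta<2$, they do not form a tight
sequence for the $J_1$-topology on $\mathcal D([0,\infty))$.
\end{thm}

\medskip
\noindent{\bf Local limit theorem.}\\
Local limit theorems for $d=1$ and $\alpha\ne1$ are due to Castell,
Guillotin-Plantard, P\`ene and Schapira~\cite{CGPS}, whose method was carried
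over to the critical regime in~\cite{CGP}. We keep the hypotheses of
Theorem~\ref{thmFLT} and write $C(\cdot)$ for the density of $\tilde Y_1$.

\begin{thm}\label{thmLattice}
Let $\xi_0$ be integer-valued, with
$\{u:|\varphi_\xi(u)|=1\}=\frac{2\pi}{d_0}\ZZ$, and let $z_0$ be a point of its
support. If $\floor{b_nx}\notin nz_0+d_0\ZZ$, then $\PP(Z_n=\floor{b_nx})=0$.
Uniformly over the remaining $x\in\RR$,
\[
b_n\,\PP(Z_n=\floor{b_nx})=d_0\,C(x)+o(1).
\]
\end{thm}

\begin{thm}\label{thmNonlattice}
Suppose that $|\varphi_\xi(u)|<1$ for all $u\ne0$. Then, for $a<b$ and uniformly
in $x\in\RR$,
\[
b_n\,\PP\big(Z_n-b_nx\in[a,b]\big)\longrightarrow C(x)\,(b-a).
\]
\end{thm}

In \cite{CGP}, Theorem~\ref{thmNonlattice} is stated for fixed $x$ and under the
condition $\limsup_{|u|\to\infty}|\varphi_\xi(u)|<1$. That condition implies
ours, because $\{u:|\varphi_\xi(u)|=1\}$ is a group.

\medskip
\noindent{\bf Comparison with earlier proofs.}\\
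The proofs in \cite{CGP} are the only ones we know in this generality. There,
Theorem~\ref{thmFLT} is deduced by the method of moments from two strong laws:
one for the range \cite{DE,LGR}, and \v{C}ern\'y's for multiple
self-intersections \cite{Cerny}. Both rest on variance estimates. We use neither
the laws nor the estimates. We cut time into about $(\log n)^2$ blocks. The
expected range is asymptotically additive over these blocks, so the blocks hardly
overlap, and we are left with a sum of independent variables. This gives
convergence in $L^1$ where \cite{CGP} has almost sure convergence, and the
theorems need no more.

The local theorems are then consequences of Theorem~\ref{thmFLT} and the single
bound $|\EE[e^{itZ_n}]|\le M(b_nt)^{-2}$. For high frequencies, \cite{CGPS,CGP}
find many sites that each carry a growing number of reversible loops, and compare
the resulting binomial laws with periodic families of intervals. In \cite{CGP}
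this takes a deviation bound for the range and the Berry--Esseen theorem, and the
non-lattice case has a separate estimate. We keep their idea of randomizing the
path locally, but use only one coin per site. This suffices because
$|\varphi_\xi(tm)|$ and $|\varphi_\xi(t(m+1))|$ can both be close to $1$ only if
$|\varphi_\xi(t)|$ is. The same estimate serves for lattice and non-lattice
sceneries.

Several ingredients are borrowed. Conditioning on the walk goes back to
\cite{KS}. Lemmas~\ref{lem:escape} and~\ref{lem:mean} follow classical lines
(Dvoretzky and Erd\H{o}s \cite{DE}, Erd\H{o}s and Taylor \cite{ET}; see also
\cite{Cerny,BK}), and block decompositions are standard for the range
\cite{JP,LGR}. The non-tightness argument is that of \cite{CGP}, and
\eqref{holder} is a variant of the H\"older bounds in \cite{CGPS,CGP}. Extracting
Bernoulli variables is a familiar route to local limit theorems; \cite{GW} does
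so for the scenery. Section~\ref{sec:nonlattice} uses the textbook smoothing
argument \cite{Durrett}, as does \cite{CGP}.

Below, $c$ and $M$ are positive constants that may change from line to line, and
$n$ is large.

\section{Proof of the limit theorem}

For $\gamma\ge0$, set
\[
V_n(\gamma):=\sum_{y:\,N_n(y)>0}N_n(y)^\gamma ,
\]
so that $V_n(0)$ is the number of visited sites. The first two lemmas compute
$\EE[V_n(\gamma)]$. Let $q_n:=\PP(S_1\ne0,\dots,S_n\ne0)$, with $q_0:=1$.

\begin{lem}\label{lem:escape}
We have $q_n\sim\pi A/\log n$.
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic function of $X_1$. As $v\to0$, we have
$1-\chi(v)\sim Q(v)$, where $Q(v):=\frac12\langle\Sigma v,v\rangle$ in case (a)
and $Q(v):=A|v|$ in case (b). In both cases $\{Q\le r\}$ has Lebesgue measure
$(2\pi)^dr/(\pi A)$. For $\lambda>0$ and $s=1/(1+\lambda)$,
\[
G(s):=\sum_{k\ge0}s^k\,\PP(S_k=0)
=\frac{1+\lambda}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{dv}{\lambda+1-\chi(v)} .
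\]
Since the steps generate $\ZZ^d$, we have $\operatorname{Re}\chi<1$ on
$[-\pi,\pi]^d\setminus\{0\}$. Hence, for small fixed $\delta$, the region
$\{Q>\delta\}$ contributes $O(1)$ as $\lambda\to0$. On $\{Q\le\delta\}$, the
ratio of the integrand to $1/(\lambda+Q)$ is as close to $1$ as we wish,
uniformly in $\lambda$, if $\delta$ is small enough. Moreover,
\[
\frac1{(2\pi)^d}\int_{\{Q\le\delta\}}\frac{dv}{\lambda+Q(v)}
=\frac1{\pi A}\int_0^\delta\frac{dr}{\lambda+r}
\sim\frac{\log(1/\lambda)}{\pi A}.
\]
Thus $G(s)\sim\frac1{\pi A}\log\frac1{1-s}$ as $s\uparrow1$. Splitting according
to the last visit to $0$ gives $\sum_{k=0}^n\PP(S_k=0)\,q_{n-k}=1$, that is,
$\sum_nq_ns^n=1/((1-s)G(s))$. We conclude by Karamata's theorem
\cite[XIII.5, Theorem~5]{Feller}: if $(q_n)$ is nonnegative and monotone,
$\mathcal L$ is slowly varying, and
$\sum_nq_ns^n\sim\frac1{1-s}\mathcal L(\frac1{1-s})$, then
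$q_n\sim\mathcal L(n)$.
\end{proof}

\begin{lem}\label{lem:mean}
For every $\gamma\ge0$, we have
$\EE[V_n(\gamma)]\sim c_\gamma\,n(\log n)^{\gamma-1}$.
\end{lem}

\begin{proof}
The event $\{N_n(0)>j\}$ says that the first $j$ excursions from $0$ have total
length less than $n$. The lengths are i.i.d., so
\[
\big(1-q_{\floor{(n-1)/j}}\big)^j\le\PP(N_n(0)>j)\le(1-q_n)^j .
\]
Take $j=\floor{s\log n}$ with $s>0$. By Lemma~\ref{lem:escape},
$\PP(N_n(0)>s\log n)$ tends to $e^{-\pi As}$, and it is at most $e^{1-cs}$ for
all $s$. Integrating against $\gamma s^{\gamma-1}ds$ gives
\[
\EE[N_n(0)^\gamma]\sim\Gamma(\gamma+1)\Big(\frac{\log n}{\pi A}\Big)^\gamma ,
\]
which is also trivially true for $\gamma=0$.

By time reversal, $S_k$ is a new site with probability $q_k$. Index the visited
sites by the time of their first visit and apply the Markov property:
\[
\EE[V_n(\gamma)]=\sum_{k=0}^{n-1}q_k\,\EE[N_{n-k}(0)^\gamma].
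\]
The terms with $\min(k,n-k)\le n/(\log n)^2$ add up to
$O(n(\log n)^{\gamma-2})$. The others are uniformly equivalent to
$c_\gamma(\log n)^{\gamma-1}$.
\end{proof}

Now fix $0=t_0<t_1<\dots<t_m$ and $\theta_1,\dots,\theta_m\in\RR$. Put
$n_j:=\floor{nt_j}$ and
\[
w_n(y):=\sum_{j=1}^m\theta_j\big(N_{n_j}(y)-N_{n_{j-1}}(y)\big),\qquad
\Lambda:=c_\beta\sum_{j=1}^m(t_j-t_{j-1})\,\psi(\theta_j).
\]

\begin{lem}\label{lem:lln}
The sum $\sum_y\psi(w_n(y)/b_n)$ converges to $\Lambda$ in $L^1$.
\end{lem}

\begin{proof}
Let $\ell:=\floor{n/(\log n)^2}$. Cut each integer interval $[n_{j-1},n_j)$ into
blocks $B$ of consecutive times with $\ell\le|B|\le2\ell$, and put
$\theta_B:=\theta_j$ for these blocks. Let $N_B(y):=\#\{k\in B:S_k=y\}$, and
define $V_B(\gamma)$ from $N_B$ as above. The variables $V_B(\gamma)$ depend on
disjoint sets of steps, so they are independent, and $V_B(\gamma)$ has the law of
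$V_{|B|}(\gamma)$. Since $\log\ell\sim\log n$, Lemma~\ref{lem:mean} gives
\begin{equation}\label{blockmean}
\EE[V_B(\gamma)]\sim c_\gamma\,|B|\,(\log n)^{\gamma-1}
\qquad\text{uniformly in }B.
\end{equation}

Consider first $\Lambda_n:=\sum_B\psi(\theta_B)V_B(\beta)$. As
$b_n^\beta=n(\log n)^{\beta-1}$, \eqref{blockmean} shows that
$\EE[\Lambda_n]/b_n^\beta\to\Lambda$. By Cauchy--Schwarz,
$V_B(\beta)^2\le2\ell\,V_B(2\beta)$, so
\[
\EE\big|\Lambda_n-\EE[\Lambda_n]\big|^2\le M\ell\sum_B\EE[V_B(2\beta)]
\le M\ell\,n(\log n)^{2\beta-1}=o(b_n^{2\beta}).
\]
Hence $\Lambda_n/b_n^\beta\to\Lambda$ in $L^1$.

It remains to compare $\Lambda_n$ with $\sum_y\psi(w_n(y))$. Let $r(y)$ be the
number of blocks during which $y$ is visited, and set
\[
\Delta:=\sum_y(r(y)-1)_+=\sum_BV_B(0)-V_{n_m}(0).
\]
Both terms on the right have expectation equivalent to $c_0t_mn/\log n$.
Therefore $\EE[\Delta]=o(n/\log n)$. A site with $r(y)\le1$ contributes equally
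to the two sums being compared, so
\[
\Big|\sum_y\psi(w_n(y))-\Lambda_n\Big|
\le M\sum_{y:\,r(y)\ge2}\Big(N_{n_m}(y)^\beta+\sum_BN_B(y)^\beta\Big).
\]
Here each $y$ gives $r(y)+1\le3(r(y)-1)$ nonzero terms, so there are at most
$3\Delta$ in all. Applying Cauchy--Schwarz to the sum and then to the
expectation, we get
\begin{align*}
\EE\Big|\sum_y\psi(w_n(y))-\Lambda_n\Big|
&\le M\,\big(\EE[\Delta]\big)^{1/2}
 \Big(\EE\Big[V_{n_m}(2\beta)+\sum_BV_B(2\beta)\Big]\Big)^{1/2}\\
&=o\Big(\Big(\frac n{\log n}\cdot n(\log n)^{2\beta-1}\Big)^{1/2}\Big)
=o(b_n^\beta).
\end{align*}
Since $\psi(u/b_n)=\psi(u)/b_n^\beta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFLT}]
Let $U_n:=b_n^{-1}\sum_j\theta_j(Z_{n_j}-Z_{n_{j-1}})$. Integrating out the
scenery gives $\EE[e^{iU_n}]=\EE\big[\prod_y\varphi_\xi(w_n(y)/b_n)\big]$. By
\eqref{scenery}, for each $\varepsilon>0$ there is $M_\varepsilon$ such that
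\[
|\varphi_\xi(u)-e^{-\psi(u)}|\le\varepsilon|u|^\beta+M_\varepsilon|u|^{2\beta}
\qquad(u\in\RR).
\]
For numbers in the unit disc, $|\prod z_k-\prod z_k'|\le\sum|z_k-z_k'|$.
Together with $|w_n|\le MN_{n_m}$, this yields
\[
\Big|\EE[e^{iU_n}]-\EE\big[e^{-\sum_y\psi(w_n(y)/b_n)}\big]\Big|
\le M\Big(\varepsilon\,\frac{\EE[V_{n_m}(\beta)]}{b_n^\beta}
+M_\varepsilon\,\frac{\EE[V_{n_m}(2\beta)]}{b_n^{2\beta}}\Big).
\]
By Lemma~\ref{lem:mean}, the first ratio is bounded and the second is
$O(n^{-1}\log n)$. So the left side tends to $0$. As $\operatorname{Re}\psi\ge0$,
Lemma~\ref{lem:lln} now gives
\[
\EE[e^{iU_n}]\longrightarrow e^{-\Lambda}
=\EE\big[e^{i\sum_j\theta_j(\tilde Y_{t_j}-\tilde Y_{t_{j-1}})}\big],
\]
which is the convergence of the finite-dimensional distributions.

For the second assertion, the truncation inequality and \eqref{scenery} give
\[
\PP(|\xi_0|>x)\le\frac x2\int_{-2/x}^{2/x}(1-\varphi_\xi(u))\,du\le Mx^{-\beta}.
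\]
So, for every integer $T\ge1$ and every $\varepsilon>0$,
\[
\PP\Big(\max_{k<nT}|\xi_{S_k}|>\varepsilon b_n\Big)
\le\EE[V_{nT}(0)]\;\PP(|\xi_0|>\varepsilon b_n)=O\big((\log n)^{-\beta}\big).
\]
Thus the largest jump of $Z_{\floor{n\cdot}}/b_n$ on any bounded interval tends
to $0$ in probability. Every weak $J_1$-limit point of a sequence with this
property has continuous paths \cite[Chapter~3, Theorem~10.2]{EK}. But a limit
point would have the law of $\tilde Y$, which has jumps when $\beta<2$. So there
is no limit point, and the sequence is not tight.
\end{proof}

\section{Proof of the local limit theorem in the lattice case}

The estimates of this section hold for any scenery satisfying \eqref{scenery}.
The lattice hypothesis enters only in the last paragraph of
Section~\ref{sec:scheme}.

\subsection{The event $\Omega_n$.}
Fix two distinct points $v,v'$ in the support of $X_1$. Call an index $k$, with
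$0\le k<\floor{n/2}$, \emph{free} if $(X_{2k+1},X_{2k+2})$ equals $(v,v')$ or
$(v',v)$. The number $F_n$ of free indices is binomial, with parameters
$\floor{n/2}$ and $p:=2\,\PP(X_1=v)\,\PP(X_1=v')$. Set
\[
N_n^*:=\max_yN_n(y),\qquad
\Omega_n:=\{N_n^*\le n^{1/5},\ F_n\ge pn/4\}.
\]

\begin{lem}\label{lem:omega}
For every $r>0$, we have $\PP(\Omega_n^c)=O(n^{-r})$.
\end{lem}

\begin{proof}
Markov's inequality gives $\PP(N_n^*>n^{1/5})\le n^{-\gamma/5}\EE[V_n(\gamma)]$,
and we apply Lemma~\ref{lem:mean} with $\gamma$ large. Hoeffding's inequality
gives $\PP(F_n<pn/4)\le e^{-cn}$.
\end{proof}

\subsection{Scheme of the proof.}\label{sec:scheme}
We start from
\begin{equation}\label{product}
|\EE[e^{itZ_n}]|\le\EE\Big[\prod_y|\varphi_\xi(tN_n(y))|\Big]
\end{equation}
and treat low and high frequencies in turn.

\begin{prop}\label{prop:low}
For $n$ large and $0<|t|\le n^{-1/4}$, we have
$|\EE[e^{itZ_n}]|\le M(b_nt)^{-2}$.
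\end{prop}

\begin{prop}\label{prop:high}
Let $T>0$ be such that $|\varphi_\xi|<1$ on $(0,T]$. Then, for every $r>0$,
\[
\sup_{n^{-1/4}\le|t|\le T}|\EE[e^{itZ_n}]|=O(n^{-r}).
\]
\end{prop}

Grant these for now, and put $\Phi_n(u):=\EE[e^{iuZ_n/b_n}]$ and
$\Phi(u):=e^{-c_\beta\psi(u)}$. Let $T$ be as in Proposition~\ref{prop:high}. The
supremum there is in particular $O(b_n^{-2})$, so the two propositions give
$|\Phi_n(u)|\le\min(1,Mu^{-2})$ for $|u|\le Tb_n$. By Theorem~\ref{thmFLT},
$\Phi_n\to\Phi$ pointwise. By dominated convergence,
\begin{equation}\label{L1}
\Phi_n\,\mathbf 1_{[-Tb_n,Tb_n]}\longrightarrow\Phi\qquad\text{in }L^1(\RR).
\end{equation}
Note also that $C(x)=\frac1{2\pi}\int e^{-iux}\Phi(u)\,du$ is bounded and
uniformly continuous.

In the setting of Theorem~\ref{thmLattice}, the equality
$|\varphi_\xi(2\pi/d_0)|=1$ forces $\xi_0\in z_0+d_0\ZZ$ almost surely. Hence
$Z_n\in nz_0+d_0\ZZ$, which is the first assertion. For $z\in nz_0+d_0\ZZ$, the
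variable $(Z_n-z)/d_0$ is integer-valued. Fourier inversion and \eqref{L1}, with
$T=\pi/d_0$, give
\[
b_n\,\PP(Z_n=z)
=\frac{d_0}{2\pi}\int_{|u|\le\pi b_n/d_0}e^{-iuz/b_n}\,\Phi_n(u)\,du
=d_0\,C(z/b_n)+o(1),
\]
uniformly in $z$. Taking $z=\floor{b_nx}$ and using the uniform continuity of $C$
proves Theorem~\ref{thmLattice}.

\subsection{Proof of Proposition \ref{prop:low}.}
By \eqref{scenery}, $|\varphi_\xi(u)|\le e^{-c|u|^\beta}$ near $0$. On $\Omega_n$
we have $|t|N_n(y)\le n^{-1/20}$ for all $y$, and therefore
\[
\prod_y|\varphi_\xi(tN_n(y))|\le e^{-c|t|^\beta V_n(\beta)}
\le M\,t^{-2}\,V_n(\beta)^{-2/\beta}.
\]
Put $\gamma:=2/\beta-1\ge0$. Since
$\frac2{2+\beta}\,\beta+\frac\beta{2+\beta}\,\gamma=1$, H\"older's inequality
gives
\begin{equation}\label{holder}
n=V_n(1)\le V_n(\beta)^{2/(2+\beta)}\;V_n(\gamma)^{\beta/(2+\beta)} .
\end{equation}
Raise this to the power $1+2/\beta$ and use Lemma~\ref{lem:mean}:
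\[
\EE\big[V_n(\beta)^{-2/\beta}\big]\le n^{-1-2/\beta}\,\EE[V_n(\gamma)]
\le Mn^{-2/\beta}(\log n)^{2/\beta-2}=Mb_n^{-2}.
\]
So the right side of \eqref{product} is at most $M(b_nt)^{-2}+\PP(\Omega_n^c)$.
Since $|t|\le1$, Lemma~\ref{lem:omega} absorbs the last term. \qed

\subsection{Proof of Proposition \ref{prop:high}.}
We first show that, for all real $s$ and $t$,
\begin{equation}\label{twopoint}
\frac{|\varphi_\xi(s)|+|\varphi_\xi(s+t)|}2\le1-\frac{D(t)^2}8,
\qquad\text{where }D(t):=\sqrt{1-|\varphi_\xi(t)|^2}.
\end{equation}
If $\eta$ is the difference of two independent copies of $\xi_0$, then
$\sqrt2\,D(t)=\|e^{it\eta}-1\|_{L^2}=\|e^{i(s+t)\eta}-e^{is\eta}\|_{L^2}$. The
triangle inequality gives $D(t)\le D(s)+D(s+t)$. Hence
\[
D(t)^2\le2D(s)^2+2D(s+t)^2\le4\big(2-|\varphi_\xi(s)|-|\varphi_\xi(s+t)|\big),
\]
which is \eqref{twopoint}.

Now reveal the pairs of steps $(X_{2k+1},X_{2k+2})$, $0\le k<\floor{n/2}$, but
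not the order within each pair. This determines the free indices and the
positions at all even times up to $n$. Given this information, the orders are
independent and uniform. For a free index $k$, the order decides which point of
\[
P_k:=\{S_{2k}+v,\;S_{2k}+v'\}
\]
is occupied at time $2k+1$.

Go through the free indices in increasing order, and keep $k$ if $P_k$ is
disjoint from the sets kept so far. The resulting set of indices $K$ depends only
on the revealed information. Every free $j$ satisfies $P_j\cap P_k\ne\emptyset$
for some $k\in K$, and this forces $S_{2j}\in S_{2k}+\{0,v-v',v'-v\}$. Hence
$F_n\le3N_n^*\,|K|$, and
\begin{equation}\label{sizeK}
|K|\ge p\,n^{4/5}/12\qquad\text{on }\Omega_n .
\end{equation}

Next reveal the orders of all pairs with index outside $K$, and let $\mathcal F$
be the $\sigma$-field of everything revealed. The only positions before time $n$
that are still unknown are the $S_{2k+1}$, $k\in K$, and they lie in the disjoint
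sets $P_k$. Therefore
\[
N_n(S_{2k}+v)=m_k+\epsilon_k\qquad(k\in K),
\]
where the $m_k$ are $\mathcal F$-measurable and, given $\mathcal F$, the
$\epsilon_k$ are independent and uniform on $\{0,1\}$. Keep only the distinct
sites $S_{2k}+v$, $k\in K$, in the product, and apply \eqref{twopoint}:
\[
\EE\Big[\prod_y|\varphi_\xi(tN_n(y))|\;\Big|\;\mathcal F\Big]
\le\prod_{k\in K}\frac{|\varphi_\xi(tm_k)|+|\varphi_\xi(tm_k+t)|}2
\le e^{-|K|D(t)^2/8}.
\]
The function $D^2$ is even, continuous, positive on $(0,T]$, and equivalent to
$2A_1|t|^\beta$ at $0$. So $D(t)^2\ge c|t|^\beta\ge cn^{-1/2}$ for
$n^{-1/4}\le|t|\le T$. Taking expectations and using \eqref{product} and
\eqref{sizeK}, we obtain
\[
|\EE[e^{itZ_n}]|\le\EE\big[e^{-|K|D(t)^2/8}\big]
\le e^{-cn^{3/10}}+\PP(\Omega_n^c).
\]
Lemma~\ref{lem:omega} completes the proof. \qed

\section{Proof of the local limit theorem in the nonlattice case}
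\label{sec:nonlattice}

Under the hypothesis of Theorem~\ref{thmNonlattice}, \eqref{L1} holds for every
$T$. Since $C$ is bounded, it suffices to prove the following: along any
subsequence of $n$, and for any reals $x_n$ such that $C(x_n)$ has a limit
$\kappa$,
\begin{equation}\label{goal}
b_n\,\PP\big(Z_n-b_nx_n\in[a,b]\big)\longrightarrow\kappa\,(b-a).
\end{equation}

Choose $\varepsilon>0$ so small that
$h(y):=(\sin(\varepsilon y)/(\varepsilon y))^2$ is positive on $[a,b]$. This
function is the characteristic function of the triangular density $g$ on
$[-2\varepsilon,2\varepsilon]$, and
$\int e^{i\theta y}h(y)\,dy=2\pi g(\theta)$. Consider the finite measures
\[
\mu_n(dy):=b_n\,h(y)\,\PP(Z_n-b_nx_n\in dy).
\]
Fix $\theta\in\RR$. Since $e^{i\theta y}h(y)=\int g(t-\theta)e^{ity}\,dt$,
Fubini's theorem gives
\[
\int e^{i\theta y}\,\mu_n(dy)
=\int g(u/b_n-\theta)\,\Phi_n(u)\,e^{-iux_n}\,du .
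\]
The function $g$ is bounded, continuous and even. By \eqref{L1} with
$T=|\theta|+2\varepsilon$, the product $g(u/b_n-\theta)\Phi_n(u)$ therefore
converges to $g(\theta)\Phi(u)$ in $L^1(\RR)$. Hence
\[
\int e^{i\theta y}\,\mu_n(dy)=2\pi g(\theta)\,C(x_n)+o(1)
\longrightarrow\kappa\int e^{i\theta y}h(y)\,dy .
\]
By L\'evy's continuity theorem, $\mu_n$ converges weakly to $\kappa\,h(y)\,dy$
(when $\kappa=0$, the case $\theta=0$ shows that the total mass tends to $0$).
The function equal to $1/h$ on $[a,b]$ and to $0$ elsewhere is bounded, and
continuous except at $a$ and $b$. Integrating it against $\mu_n$ gives
\eqref{goal}, and Theorem~\ref{thmNonlattice} follows. \qed

\end{document}
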